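# Debiased Inference for Dynamic Nonlinear Panels with Unbounded Heterogeneities: Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-$T$ solutions to the incidental parameter problem assume that every individual is informative about its own coefficients. In binary response models this fails as soon as the effects are normally distributed. We drop the assumption in dynamic nonlinear panels with individual and time effects in both the intercept and the slopes. Suppose that $N\asymp T^{\nu}$ with $\nu\ge1$, and that at most a fraction of order $\tau^{\kappa}$ of the individuals have Fisher information below $\tau$. If $\nu<2\kappa-1$, a bias correction of arbitrarily high order gives centered normal inference on the average slope, at rate $\sqrt{NT}$ and with the inverse-information variance. It also covers average partial effects. If $\nu>2\kappa-1$, no estimator of the average slope is uniformly $\sqrt{NT}$-consistent. For the static probit with normal intercept effects and $N\asymp T$, the average slope is $\sqrt{NT}$-estimable if and only if the variances of the individual and time effects differ by less than one. The dynamic probit has a stricter explicit threshold, and the logit has none.

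**Keywords:** incidental parameter problem; higher-order bias correction; irregular estimation; panel data models

**JEL Classification:** C23

## 1 Introduction

Individuals differ in how they respond to covariates, and their responses change over time. A panel model can accommodate both facts by placing individual and time effects in the slopes as well as the intercept. The quantity usually reported is then the average slope. Its maximum likelihood estimator suffers from the incidental parameter problem of Neyman and Scott (1948). Leng, Mao and Sun (2023) remove the leading bias when $N$ and $T$ are proportional, the parameter space is compact, and the normalized expected Hessian is uniformly nonsingular.

To see what these conditions exclude, consider the effect of children on labor force participation. A woman who almost never works reveals almost nothing about her own slope. If the slope were common, she could be dropped at little cost. When the target is an average slope, she counts as much as anyone else. Normally distributed effects produce such individuals in every large sample. The question is then whether the average slope can be estimated at the usual rate by any method.

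In this paper, we answer that question. The answer depends on the lower tail of the Fisher information across individuals. As a preview, let the intercept contain normal individual and time effects with variances $\sigma_\alpha^2$ and $\sigma_\gamma^2$, and let $N\asymp T$.

| Model | Target | $\sqrt{NT}$-inference is possible |
|---|---|---|
| Static probit | average slope | iff $\lvert\sigma_\alpha^2-\sigma_\gamma^2\rvert<1$ |
| Dynamic probit | average state dependence | iff $\sigma_\gamma^2<1$ and $2\sigma_\alpha^2<1+\sigma_\gamma^2$ |
| Static or dynamic logit | either | always |

*Literature Review.* First-order corrections for models with individual effects include Hahn and Newey (2004), Hahn and Kuersteiner (2011) and, with heterogeneous coefficients, Fernández-Val and Lee (2013). For two-way effects, Fernández-Val and Weidner (2016) and Yan et al. (2026) treat intercepts, and Leng et al. (2023) add slopes. All three assume $N\asymp T$ and a uniform lower bound on information. Leng et al. list higher-order corrections and average partial effects as open problems.

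Higher-order corrections are developed by Dhaene and Jochmans (2015), Dhaene and Sun (2021), Bonhomme, Jochmans and Weidner (2024), and Bonhomme, Jochmans, Newey and Weidner (2026). They expand in the estimation errors of the effects, so they need those errors to be small.

Weakly informative individuals are a known source of slow rates elsewhere. See Khan and Tamer (2010) and, for linear panels with fixed $T$, Graham and Powell (2012) and Pesaran and Yang (2023). In a linear panel the information of each individual can be read from its regressors. Here it depends on the unknown effects in both dimensions. For paired comparisons with a growing parameter range, Han, Xu and Chen (2020) and Bong and Rinaldo (2021) give consistency results. We know of no earlier sharp condition for inference on average slopes in long nonlinear panels with unbounded effects.

*This paper.* We construct an estimator that screens out uninformative individuals and corrects the two-way bias of the rest to any order (Theorem 1). We prove that its rate, $(NT)^{-1/2}+T^{-\kappa}$ up to an arbitrarily small power of $T$, cannot be improved (Theorem 2). The same construction gives inference on average partial effects (Theorem 3). The thresholds in the table are Theorem 4. When information is bounded below, $\kappa$ is arbitrary and $N$ may be any power of $T$. In return for dropping compactness, we assume a log-concave index likelihood, bounded regressors and fast mixing.

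Section 2 describes the model. Section 3 gives the estimator and the general theory. Section 4 treats normal effects, and Section 5 concludes. Technical details and proofs are in the appendix.

*Notation.* The index $i$ always labels an individual and $t$ a period, and a pair $(i,t)$ is a cell. We write $\mathbb I$ for the identity matrix, $|\cdot|$ for the Euclidean norm and $\preceq$ for the semidefinite order. The letter $C$ denotes constants that do not depend on $T$. Limits are taken as $T\to\infty$ along arbitrary sequences of models.

## 2 Information and Bias in Heterogeneous Parameter Models

### 2.1 Model

We observe $(Y_{it},X_{it})$ for $i\le N$ and $t\le T$, where $X_{it}\in\mathbb R^K$ and $K$ is fixed. We condition on the effects $\alpha_i,\gamma_t\in\mathbb R^K$. Individuals are independent, and

$$Y_{it}\mid X_{it},\ (Y_{is},X_{is})_{s<t}\ \sim\ f(\cdot\mid\eta_{it}),\qquad \eta_{it}=X_{it}'(\alpha_i+\gamma_t).$$

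The regressors may include a constant and lagged outcomes. Their law is unknown and may depend on the effects and on past outcomes. We normalize $\sum_t\gamma_t=0$, so that the average coefficient is $\theta=N^{-1}\sum_i\alpha_i$.

Let $\ell(y,\eta)=\log f(y\mid\eta)$, let $\ell^{(j)}$ be its $j$th derivative in $\eta$, and put $h=-\ell^{(2)}$. The information in a cell, an individual and a period is

$$I_{it}=\mathbb E[h(Y_{it},\eta_{it})X_{it}X_{it}'],\qquad I_i=\frac1T\sum_tI_{it},\qquad I_t=\frac1N\sum_iI_{it}.$$

Let $d_i$ and $d_t$ be the smallest eigenvalues of $I_i$ and $I_t$.

For a set $S$ of individuals, a perturbation of the effects is a vector $u=((u_i)_{i\in S},(u_t)_{t\le T})$. Write $u_{it}=X_{it}'(u_i+u_t)$ and $\bar u=N^{-1}\sum_{i\in S}u_i$. Let $\mathcal U(S)$ be the subspace on which $\sum_tu_t=0$. The information form of the panel $S$ is

$$H_S(u,z)=\frac1{NT}\sum_{i\in S}\sum_t(u_i+u_t)'I_{it}(z_i+z_t).$$

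### 2.2 Incidental Parameter Problem

The following heuristic explains the results. Individual $i$ has effective sample size $Td_i$, so the bias of its estimated coefficients expands in powers of $1/(Td_i)$. Suppose that a fraction $\tau^\kappa$ of the individuals have $d_i\le\tau$. The average of $(Td_i)^{-j}$ over those with $Td_i\ge1$ is then roughly $T^{-\min(j,\kappa)}$. Corrections of order beyond $\kappa$ gain nothing.

The remaining error $T^{-\kappa}$ is also the fraction of individuals with $Td_i<1$. It is negligible against $(NT)^{-1/2}$ when $N\ll T^{2\kappa-1}$. We show that this condition suffices, and that pooling the uninformative individuals cannot relax it.

## 3 Bias Correction and Asymptotic Theory

The estimator uses a small number $\varepsilon>0$, an integer $q$, and $L=\lceil\exp\{(\log T)^{2/3}\}\rceil$. Note that $L$ grows faster than any power of $\log T$ and more slowly than any power of $T$.

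**Folds.** Cut the periods of each individual into consecutive blocks of length $L$, and place one empty block before the first. Give every block an independent random label. There is a fixed number of auxiliary labels, each with probability $L^{-4}$. The main label $*$ takes the remaining probability. A cell belongs to fold $k$ if its block and the preceding block both have label $k$. Let $\pi_k$ be the probability of this event, and let $\omega^k_{it}$ be its indicator divided by $\pi_k$.

**Step 1: time effects.** Sample individuals independently with probability $\min(1,T/N)$. Maximize the two-way likelihood of their cells in fold 0, subject to $\sum_t\gamma_t=0$. Keep the estimates $\tilde\gamma_t$.

**Step 2: screening.** For each individual define

$$\Lambda_i(b)=\frac1T\sum_t\omega^1_{it}\,\ell\big(Y_{it},X_{it}'(b+\tilde\gamma_t)\big),\qquad Q_i(b)=-\nabla^2\Lambda_i(b).$$

Let $\widehat S$ contain those $i$ for which $\Lambda_i$ has a maximizer $\tilde\alpha_i$ with $|\tilde\alpha_i|\le2L$ and $Q_i(\tilde\alpha_i)\succeq T^{-1+2\varepsilon}\mathbb I$. Put $\tilde\eta_{it}=X_{it}'(\tilde\alpha_i+\tilde\gamma_t)$.

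**Step 3: correction.** For scalar arrays $a$ and $r$ on the cells of a panel $S$, define

$$H[a](u,z)=\frac1{NT}\sum_{i\in S,\,t}a_{it}u_{it}z_{it},\qquad G[r](z)=\frac1{NT}\sum_{i\in S,\,t}r_{it}z_{it}.$$

Take $S=\widehat S$, $\tilde a^k_{it}=\omega_{it}^kh(Y_{it},\tilde\eta_{it})$ and $\widetilde H=H[\tilde a^1]$. Let $Ar\in\mathcal U(\widehat S)$ solve $\widetilde H(Ar,\cdot)=G[r]$. For a fold $k$ and $u^1,\dots,u^q\in\mathcal U(\widehat S)$, set

$$\Psi_k(u^1,\dots,u^q)=u^1+Ar,\qquad r_{it}=\omega_{it}^k\sum_{j=0}^q\frac{\ell^{(j+1)}(Y_{it},\tilde\eta_{it})}{j!}\,u^1_{it}\cdots u^j_{it}.\tag{3.1}$$

Take a complete $q$-ary tree of height $q$. Assign the main fold to the root, and a new auxiliary fold to every other internal vertex. Each leaf has value $0$. An internal vertex with fold $k$ has the value of $\Psi_k$ at the values of its children. With $U$ the value of the root, define

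$$\widehat\theta=\frac1N\sum_{i\in\widehat S}(\tilde\alpha_i+U_i).$$

For a linear form $\lambda$ on $\mathcal U(\widehat S)$, let $\widehat v(\lambda)=\sup_u\lambda(u)^2/\widetilde H(u,u)$. The variance estimator is the symmetric matrix $\widehat V$ with $c'\widehat Vc=\widehat v(u\mapsto c'\bar u)$. If a step is undefined, set $\widehat\theta=0$ and $\widehat V=\mathbb I$.

**Remark 1 (role of the tree).** With equal arguments, (3.1) is a Newton step for a Taylor polynomial of the score. Such a step turns the variance of its input into bias. The map (3.1) is instead affine in each argument, and its arguments come from separate folds. Only the biases of the inputs are passed on as bias, and each level shrinks them by a power of $T$.

We impose the following conditions.

**Assumption 1.**

(i) $T/C\le N\le CT^\nu$ for some $\nu\ge1$.

(ii) $\ell$ is smooth in $\eta$, and $\int f(y\mid\eta)\,dy$ may be differentiated twice under the integral. Moreover $0<h\le1$, $|\ell^{(1)}|\le C(1+|\eta|)$, and $|\ell^{(j)}|\le C_j(1+|\eta|)^{C_j}h$ for $j\ge3$.

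(iii) $|X_{it}|\le C$ and $|\alpha_i|,|\gamma_t|\le L$.

(iv) For every $i$, the $\beta$-mixing coefficient of $(Y_{it},X_{it})_t$ at lag $L$ is at most $T^{-\log T}$.

(v) For each $\delta>0$ there is a $C_\delta$ such that, for large $T$, $I_{it}\succeq\mathbb I/C_\delta$ in all but a fraction $\delta$ of the cells.

**Assumption 2.** For some $\kappa>0$ and $\kappa'>1$,

$$\frac{\#\{i:d_i\le\tau\}}N\le C\tau^\kappa\quad(\tau\ge1/T),\qquad \frac{\#\{t:d_t\le\tau\}}T\le C\tau^{\kappa'}\quad(\tau>0).$$

Let $S^+=\{i:d_i\ge T^{-1+\varepsilon}\}$, and define the symmetric matrix $V$ by

$$c'Vc=\sup_{u\in\mathcal U(S^+)}\frac{(c'\bar u)^2}{H_{S^+}(u,u)}.$$

Thus $V/(NT)$ is the Cramér–Rao bound for $N^{-1}\sum_{i\in S^+}\alpha_i$ in the panel $S^+$, when the law of the regressors given the past is held fixed. If $N\asymp T$, then under the conditions below $S^+$ eventually contains everyone, and $V$ is the usual inverse profile information.

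**Theorem 1.** *Let Assumptions 1 and 2 hold with $\kappa>1$. Suppose that $(1-3\varepsilon)\min(\kappa,\kappa')>1$ and $q\ge4\nu/\varepsilon+1$. Then $\mathbb I/C\preceq V\preceq C\mathbb I$, $\widehat V-V=o_{\mathbb P}(1)$, and*

$$\widehat\theta-\theta=(NT)^{-1/2}V^{1/2}W_T+O_{\mathbb P}\big(LT^{-\kappa(1-3\varepsilon)}\big),\qquad W_T\Rightarrow\mathcal N(0,\mathbb I).$$

*In particular, if $\nu<2\kappa-1$ and $\varepsilon$ is so small that $\nu<2\kappa(1-3\varepsilon)-1$, then*

$$\sqrt{NT}\,\widehat V^{-1/2}(\widehat\theta-\theta)\Rightarrow\mathcal N(0,\mathbb I).\tag{3.2}$$

Wald statistics therefore have their usual $\chi^2$ limits. The next result gives two converses. The first is a worst case over the class. The second applies to any given configuration of effects.

**Theorem 2.** *(a) Consider the logit or probit with $X_{it}=(1,Z_{it})'$, where the $Z_{it}$ are independent Bernoulli$(1/2)$ variables. Let $N\asymp T^\nu$, $\nu\ge1$, $0<\kappa<\nu$ and $\delta_0>0$. There are families $\mathcal P_T$ of such models, satisfying Assumptions 1 and 2 with common constants and with both tail bounds valid for all $\tau>0$, such that every estimator $\check\theta$ obeys*

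$$\sup_{P\in\mathcal P_T}P\big(|\check\theta_2-\theta_2|\ge T^{-\kappa-\delta_0}\big)\ge\tfrac12-o(1).$$

*(b) Let a model $P_0$ satisfy Assumption 1(i)–(iii). Fix a unit vector $c$ and $\tau>0$, and put*

$$J(\tau)=\max\Big\{\frac1N\sum_ic'(I_i+\tau\mathbb I)^{-1}c,\ \frac1T\sum_tc'(I_t+\tau\mathbb I)^{-1}c\Big\}.$$

*There is a model $P_1$, obtained by changing each effect by $O((NT)^{-1/2})$, such that every estimator obeys*

$$\sum_{j=0}^1P_j\Big(\sqrt{NT}\,\big|c'\check\theta-c'\theta(P_j)\big|\ge\tfrac12\sqrt{J(\tau)}\Big)\ge\tfrac12-o(1).$$

For $\kappa>1$ and $N\asymp T^\nu$, Theorems 1 and 2 identify the minimax exponent as $\min\{(1+\nu)/2,\kappa\}$. Part (a) rules out uniform $\sqrt{NT}$-consistency whenever $\nu>2\kappa-1$. Part (b) rules it out for every $\nu$ when the inverse information for the target has infinite mean in either dimension, in the sense that $\lim_{\tau\downarrow0}\liminf_TJ(\tau)=\infty$.

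Next consider an average partial effect

$$\Delta=\frac1{NT}\sum_{i,t}m(X_{it},\alpha_i+\gamma_t).$$

We assume that $|m(x,b)|\le C(1+|b|)$ and that each derivative $D^jm$ in $b$ is bounded by a polynomial in $|b|$, uniformly in $x$. Logit and probit marginal effects and discrete changes qualify. Let $U^1,\dots,U^q$ be the values of the children of the root. Evaluating $m$ and its derivatives at $(X_{it},\tilde\alpha_i+\tilde\gamma_t)$, define

$$\tilde\lambda(u)=\frac1{NT}\sum_{i\in\widehat S,\,t}\omega^1_{it}\,Dm[u_i+u_t],$$

$$\widehat\Delta=\frac1{NT}\sum_{i\in\widehat S,\,t}\omega^*_{it}\sum_{j=0}^q\frac1{j!}D^jm[U^1_i+U^1_t,\dots,U^j_i+U^j_t]+\tilde\lambda(U-U^1).$$

**Theorem 3.** *Let the conditions for (3.2) hold, and suppose that $|(NT)^{-1}\sum_{i,t}\mathbb E\,Dm(X_{it},\alpha_i+\gamma_t)|\ge1/C$. Then*

$$\sqrt{NT}\,(\widehat\Delta-\Delta)\big/\widehat v(\tilde\lambda)^{1/2}\Rightarrow\mathcal N(0,1).$$

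## 4 Normally Distributed Effects

Consider the binary response model

$$Y_{it}=1\{a_i+g_t+X_{it}'(\alpha_i^\circ+\gamma_t^\circ)+e_{it}>0\},\qquad Y_{i0}=1\{a_i+g_0+e_{i0}>0\}.\tag{4.1}$$

The variables $a_i\sim\mathcal N(0,\sigma_\alpha^2)$ and $g_t\sim\mathcal N(0,\sigma_\gamma^2)$ are mutually independent. The vectors $\alpha_i^\circ$ and $\gamma_t^\circ$ are bounded by a constant and may depend arbitrarily on them. The static model has $X_{it}=(1,Z_{it}')'$, and the dynamic model has $X_{it}=(1,Y_{i,t-1},Z_{it}')'$.

Given the effects, all $Z_{it}$ and $e_{it}$ are independent, and $e_{it}$ is standard normal or logistic. The law of $Z_{it}$ may depend on the effects, subject to $|Z_{it}|\le C$ and $\operatorname{Var}(Z_{it})\succeq\mathbb I/C$. We call an average coefficient *$\sqrt{NT}$-estimable* if some estimator has error $O_{\mathbb P}((NT)^{-1/2})$ along every sequence of such models with the given variances.

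**Theorem 4.** *(a) In the static probit with $N\asymp T$, the average slope on a component of $Z_{it}$ is $\sqrt{NT}$-estimable if and only if $|\sigma_\alpha^2-\sigma_\gamma^2|<1$.*

*(b) In the dynamic probit with $N\asymp T$, the average coefficient on $Y_{i,t-1}$ is $\sqrt{NT}$-estimable if and only if $\sigma_\gamma^2<1$ and $2\sigma_\alpha^2<1+\sigma_\gamma^2$.*

*(c) In either logit model, every average coefficient is $\sqrt{NT}$-estimable for all variances and every $\nu$ in Assumption 1(i). This remains true if $(a_i,\alpha_i^\circ)$ and $(g_t,\gamma_t^\circ)$ are i.i.d. normal vectors with arbitrary covariance matrices.*

*In all the estimable cases, (3.2) holds for suitable $\varepsilon$ and $q$.*

In part (a), both variances may be large provided they are close. A very low individual effect is offset in periods with a very high time effect, and those periods reveal the individual's slope. In part (b), the lagged outcome must vary too, so the offset is needed in two consecutive periods.

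When $\sigma_\gamma^2=0$, the individual effect must account for less than one half of the variance of $a_i+e_{it}$ in the static probit. In the dynamic probit it must account for less than one third. The impossibility statements hold even for estimators that know every $a_i$ and $g_t$.

## 5 Final Remarks

The tail index of the information determines how wide a panel can be before $\sqrt{NT}$-inference on the average slope becomes impossible. The critical order is $N=T^{2\kappa-1}$. Below it, the incidental parameter bias can be removed at no cost in asymptotic variance.

Several questions remain. We do not treat the boundary $\nu=2\kappa-1$ in the general class, and we give no matching upper bound when $\kappa\le1$. For the probit with normal effects, the thresholds are shown to be sharp only when $N\asymp T$. The condition in Theorem 3 is only shown to be sufficient. Finally, the estimator uses a very large number of folds. It establishes what is attainable, and we make no claim about its finite-sample performance.

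## Appendix

### A Technical Details

*Motivating Assumption 1.* Part (ii) holds for the logit, because each derivative of the logistic function $F$ is $F(1-F)$ times a polynomial in $F$.

For the probit, take $y=1$ by symmetry and let $R=\varphi/\Phi\le C(1+|\eta|)$. Then $h=R(\eta+R)=-dR/d\eta$ lies in $(0,1)$, and each derivative of $R$ is $R$ times a polynomial in $(\eta,R)$. The required bounds follow because $h\ge R/C$ for $\eta\ge0$ and $h\ge1/C$ for $\eta\le0$.

Part (iii) admits effects with normal or exponential tails. Part (iv) holds under uniform geometric mixing. Part (v) says that a typical cell is informative.

*Motivating Assumption 2.* The assumption is the same whether information is low because outcomes are extreme or because regressors hardly move. A fraction of order $T^{-\kappa}$ of the individuals may have no information at all, so the full-sample likelihood need not have a unique maximizer.

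### B Relation to Existing Approaches

Estimating the terms of a Taylor expansion from independent observations is an established idea. See Robins et al. (2008), Koltchinskii and Li (2023), and Bonhomme et al. (2026). The last paper uses rooted trees and discusses a recursive construction due to Chetverikov, Sørensen and Tsyvinski. Step 3 belongs to this family.

Trimming follows Graham and Powell (2012). Bounding higher derivatives by the second follows Bach (2010). Jochmans and Weidner (2019) show the role of harmonic mean degrees and spectral gaps in linear two-way models. Theorem 2(a) uses moment matching, as in Wu and Yang (2016).

The difficulty specific to our problem is a Hessian of growing dimension whose condition number may be a power of $T$. Its weights are matrices, so the maximum principle for graph Laplacians does not apply. Lemmas 1 and 2 show that slightly more than one moment of the inverse information controls its inverse in two weighted norms. Lemma 4 shows that the data identify which individuals to keep.

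### C Proofs

Write $x\lesssim y$ if $x\le CL^Cy$. An event holds *with overwhelming probability* if its complement has probability $o(T^{-D})$ for every $D$. Throughout, $T$ is large. We use two standard tools.

* *Blocking* (Yu, 1994). The joint law of $n$ stretches of a time series, separated by at least $L$ periods, is within total variation $n\beta(L)$ of the product of their laws.
* *Matrix Bernstein inequality* (Tropp, 2012). Let $M_j$ be independent centered symmetric $n\times n$ matrices with $\|M_j\|\le R$ and $\|\sum\mathbb EM_j^2\|\le s^2$. Then $\mathbb P(\|\sum M_j\|\ge x)\le2n\exp\{-x^2/(2s^2+2Rx/3)\}$.

Assume the conditions of Theorem 1, and fix $p$ with $1<p<\min(\kappa,\kappa')$. Let $S^-=\{i:d_i\ge T^{-1+3\varepsilon}\}$. Call $S\subset S^+$ *admissible* if it omits at most $N/T$ of the $N$ individuals. The fraction outside $S^-$ is at most $CT^{-\kappa(1-3\varepsilon)}=o(1/T)$, so every $S$ between $S^-$ and $S^+$ is admissible.

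A *node* $v$ is an individual in an admissible $S$, with mass $\mu_v=1/N$, or a period, with mass $\mu_v=1/T$. Assumption 2 gives $d_t\ge(CT)^{-1/\kappa'}\ge T^{-1+3\varepsilon}$, and

$$d_v\ge T^{-1+\varepsilon},\qquad\sum_v\mu_vd_v^{-p}\le C,\qquad(1-CT^{-\varepsilon})I_t\preceq\frac1N\sum_{i\in S}I_{it}\preceq I_t.\tag{C.1}$$

Put $|u_v|_v=(u_v'I_vu_v)^{1/2}$ and

$$\|u\|_2^2=\sum_v\mu_v|u_v|_v^2,\qquad\|u\|_\infty=\max_v|u_v|_v,\qquad\|u\|_0^2=\sum_v\mu_v|u_v|^2.$$

For a set $B$ of nodes of total mass $\mu(B)$, the Cauchy–Schwarz and Hölder inequalities give

$$\sum_{v\in B}\mu_v|u_v|\le C\mu(B)^{(p-1)/(2p)}\|u\|_2.\tag{C.2}$$

Splitting the nodes at $d_v=\tau$, and using the lower bound on $d_v$, gives

$$\|u\|_0\le\tau^{-1/2}\|u\|_2+C\tau^{(p-1)/2}\|u\|_\infty,\qquad\max_v|u_v|\le T^{(1-\varepsilon)/2}\|u\|_\infty.\tag{C.3}$$

In particular $\|u\|_0\le C\|u\|_\infty$. Finally, for $|\eta|\le CL$ and $|x|\le T^{-\varepsilon/5}$, Assumption 1(ii) gives

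$$\Big|\frac{h(y,\eta+x)}{h(y,\eta)}-1\Big|\lesssim|x|,\qquad|\ell^{(j)}(y,\eta+x)|\lesssim h(y,\eta)\quad(j\ge2).\tag{C.4}$$

The first lemma shows that the information form is comparable to its diagonal part.

**Lemma 1.** *For admissible $S$ and $u\in\mathcal U(S)$, $\|u\|_2^2/C\le H_S(u,u)\le2\|u\|_2^2$.*

**Proof.** The upper bound is immediate and does not need the normalization. Put $E=H_S(u,u)$ and fix $\delta\le1/16$. Call a cell good if $i\in S$ and $I_{it}\succeq\mathbb I/C_\delta$. By Assumption 1(v), we can choose $C_\delta$ so that at most a fraction $\delta$ of the $NT$ cells are not good. Call a node central if at least three quarters of the cells in its row or column are good. The other individuals have mass at most $4\delta$, and so do the other periods.

Let $E_i$ be $T^{-1}$ times the sum of $|u_i+u_t|^2$ over the good cells of $i$. Define $E_t$ in the same way with $N^{-1}$. Both families have average at most $C_\delta E$. Choose a central individual $j$ with $E_j\le2C_\delta E$, and set $z_i=u_i-u_j$ and $z_t=u_t+u_j$. Then $H_S(z,z)=E$.

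A central $i$ shares at least $T/2$ good periods with $j$, so $|z_i|^2\le4(E_i+E_j)$. A central $t$ has at least $N/2$ good cells that belong to central individuals, so

$$|z_t|^2\le4\Big(E_t+N^{-1}\sum_{i\text{ central}}|z_i|^2\Big).$$

The restriction $z^c$ of $z$ to the central nodes therefore satisfies $\|z^c\|_2^2\le CC_\delta E$.

Let $z^o=z-z^c$. The triangle inequality gives $H_S(z^o,z^o)\le CC_\delta E$. Expand this form, using (C.1) for the diagonal terms and (C.2) for the cross terms:

$$H_S(z^o,z^o)\ge\big(1-CT^{-\varepsilon}-C\delta^{(p-1)/p}\big)\|z^o\|_2^2.$$

For a small fixed $\delta$, it follows that $\|z\|_2^2\le CE$. The normalization gives $u_j=T^{-1}\sum_tz_t$, so $|u_j|\le C\|z\|_2$ by (C.2). Hence $\|u\|_2\le C\|z\|_2$. ∎

Call an array $a$ *regular* if $0\le a_{it}\le L^8$ and

$$|H[a](u,u)-H_S(u,u)|\le T^{-\varepsilon/4}\|u\|_2^2\quad\text{for all }u.$$

Taking $u$ supported on one node shows that the row and column averages of $a_{it}X_{it}X_{it}'$ lie between $I_v/2$ and $2I_v$. For any array $r$, put

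$$[r]=\max\Big\{\max_{i\in S}\Big|I_i^{-1/2}\frac1T\sum_tr_{it}X_{it}\Big|,\ \max_t\Big|I_t^{-1/2}\frac1N\sum_{i\in S}r_{it}X_{it}\Big|\Big\}.$$

The next lemma bounds the inverse Hessian.

**Lemma 2.** *Let $\tilde a$ and $a$ be regular, and let $A$ be defined from $H[\tilde a]$.*

*(a) $\|Ar\|_\infty\lesssim[r]$.*

*(b) If $|r_{it}|\le\rho\,a_{it}|u_{it}|$ in every cell, then $\|Ar\|_2\le C\rho\|u\|_2$ and $\|Ar\|_\infty\lesssim\rho\|u\|_\infty$.*

**Proof.** (a) Let $z=Ar$. Since $|G[r](z)|\le\sqrt2[r]\|z\|_2$, Lemma 1 gives $\|z\|_2\le C[r]$. Both sides of $H[\tilde a](z,\cdot)=G[r]$ are unchanged when a constant is moved from the individuals to the periods. The equation therefore holds for all test vectors. For individual $i$ it reads

$$\Big(\frac1T\sum_t\tilde a_{it}X_{it}X_{it}'\Big)z_i=\frac1T\sum_tr_{it}X_{it}-\frac1T\sum_t\tilde a_{it}X_{it}X_{it}'z_t.$$

By Cauchy–Schwarz,

$$|z_i|_i\le2[r]+C\Big(\frac1T\sum_t\tilde a_{it}(X_{it}'z_t)^2\Big)^{1/2}\le2[r]+CL^4\|z\|_0.$$

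The same holds for periods. Apply (C.3) with $\tau=L^{-10/(p-1)}$ and absorb the term in $\|z\|_\infty$.

(b) We have $|G[r](z)|\le\rho H[a](u,u)^{1/2}H[a](z,z)^{1/2}$, which gives the first bound. By Cauchy–Schwarz, the term of $[r]$ for individual $i$ is at most

$$C\rho\Big(\frac1T\sum_ta_{it}u_{it}^2\Big)^{1/2}\lesssim\rho(|u_i|_i+\|u\|_0)\lesssim\rho\|u\|_\infty.$$

Periods are treated in the same way. Now use (a). ∎

At the true parameter, define

$$a^k_{it}=\omega^k_{it}h(Y_{it},\eta_{it}),\qquad s^k_{it}=\omega_{it}^k\ell^{(1)}(Y_{it},\eta_{it}),\qquad\widehat I_i^k=\frac1T\sum_ta^k_{it}X_{it}X_{it}'.$$

The next lemma collects the concentration bounds. Put $\zeta=L^{12}/T$.

**Lemma 3.** *With overwhelming probability, the following hold for every fold $k$.*

*(a) For every $i\le N$, $\pm(\widehat I^k_i-I_i)\preceq\frac12(I_i+\zeta\mathbb I)$ and $\big|(I_i+\zeta\mathbb I)^{-1/2}T^{-1}\sum_ts^k_{it}X_{it}\big|\lesssim T^{-1/2}$.*

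*(b) For every admissible $S$ and every $u$, $|H[a^k](u,u)-H_S(u,u)|\lesssim T^{-\varepsilon/2}\|u\|_2^2$ and $[s^k]\lesssim T^{-1/2}$.*

**Proof.** Split each sum into odd and even blocks. Blocks of the same parity use disjoint labels and are $L$ periods apart. By blocking, they may be treated as independent.

(a) Normalize by $(I_i+\zeta\mathbb I)^{-1/2}$. Each block contributes to $\widehat I_i^k$ a positive semidefinite matrix of norm at most $CL^9/(T\zeta)=CL^{-3}$. The sum of the means has norm at most one, so the variance parameter is also at most $CL^{-3}$. Bernstein's inequality gives the first claim. The scores are martingale differences, and the information identity holds. The normalized block sums of scores are therefore centered, with size $\lesssim T^{-1/2}$ and total variance $\lesssim1/T$. Bernstein's inequality gives the second claim.

(b) First take $S=S^+$. By (C.1), one block contributes to $H[a^k]$ a nonnegative form that is

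$$\lesssim(NT)^{-1}T^{1-\varepsilon}(N+T)\|u\|_2^2\lesssim T^{-\varepsilon}\|u\|_2^2.$$

The means sum to $H_S\le2\|\cdot\|_2^2$, so Bernstein's inequality gives the first claim. The individual terms of $[s^k]$ are covered by (a). A period term is a sum of independent centered vectors, with size $\lesssim N^{-1}T^{1/2}$ and total variance $\lesssim1/N$. It is therefore $\lesssim T^{-1/2}$.

For another admissible $S$, extend $u$ by zero. Removing at most $N/T$ individuals changes either form by $\lesssim T^{-2}\sum_t|u_t|^2\lesssim T^{-\varepsilon}\|u\|_2^2$. It changes a period term of $[s^k]$ by $\lesssim T^{-1}d_t^{-1/2}\le T^{-1/2}$. These bounds are deterministic, so they hold for all $S$ at once. ∎

Let $u^0$ have components $\alpha_i-\tilde\alpha_i$ for $i\in\widehat S$ and $\gamma_t-\tilde\gamma_t$. The next lemma justifies Steps 1 and 2.

**Lemma 4.** *With probability tending to one, $S^-\subset\widehat S\subset S^+$ and $\|u^0\|_\infty\lesssim T^{-1/2}$.*

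**Proof.** *Step 1.* The sample has size of order $T$. The expected number of sampled individuals outside $S^+$ is $O(T^{1-\kappa(1-\varepsilon)})=o(1)$. Since $Td_t\ge T^{3\varepsilon}$, Bernstein's inequality shows that the sample average of $I_{it}$ over $i$ lies between $I_t/2$ and $2I_t$ for all $t$.

By Markov's inequality, the moment bound in (C.1) and the instance of Assumption 1(v) used in Lemma 1 pass to the sample with probability arbitrarily close to one, at the cost of larger constants. Constants are absorbed by powers of $L$. We may therefore apply Lemmas 1–3 to the sampled panel.

Let $A_0$ be defined there from $H[a^0]$. The weighted score at the true effects plus $u$ equals $s^0_{it}-a^0_{it}u_{it}+r_{it}(u)$. For $\|u\|_\infty\lesssim T^{-1/2}$, (C.3) and (C.4) give $|r_{it}(u)|\lesssim T^{-\varepsilon/2}a^0_{it}|u_{it}|$. The likelihood equations are

$$u=A_0s^0+A_0r(u).$$

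By Lemmas 2 and 3, $\|A_0s^0\|_\infty\le L^{C}T^{-1/2}$. On the ball of twice this radius, $\|A_0r(u)\|_\infty\le\frac12\|u\|_\infty$. Brouwer's theorem gives a solution in the ball. Since $h>0$ and $a^0$ is regular, the likelihood is strictly concave under the normalization, so this solution is its maximizer. Thus

$$|u^0_t|_t\lesssim T^{-1/2},\qquad\max_t|u^0_t|\lesssim T^{-\varepsilon/2},\qquad\frac1T\sum_t|u^0_t|^2\lesssim\frac1T.$$

*Step 2.* Write $Q=Q_i(\alpha_i)$ and $g=\nabla\Lambda_i(\alpha_i)$. By (C.4) and Lemma 3(a), $Q+\zeta\mathbb I$ and $I_i+\zeta\mathbb I$ are within constant factors of each other. Replacing $\gamma_t$ by $\tilde\gamma_t$ changes $s^1_{it}$ by at most $2a^1_{it}|X_{it}'u^0_t|$. Lemma 3(a) and Cauchy–Schwarz then give, for every unit vector $n$,

$$|n'g|\lesssim T^{-1/2}(n'Qn+\zeta)^{1/2}.\tag{C.5}$$

Let $\varrho=T^{-\varepsilon/4}$. By (C.4), $Q_i(b)$ varies by a factor $1+o(1)$ on any ball of radius $\varrho$ whose center has norm at most $2L$.

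Suppose that $i\in S^+$. Then $n'Qn\ge T^{-1+\varepsilon}/C$, and (C.5) gives

$$n'\nabla\Lambda_i(\alpha_i+\varrho n)\le n'g-\tfrac12\varrho\,n'Qn<0.$$

So $\Lambda_i$ has a unique maximizer, and it is within $\varrho$ of $\alpha_i$. With $x=\tilde\alpha_i-\alpha_i$, we have $g'x\ge\frac12x'Qx$, so (C.5) gives $|x|_i\lesssim T^{-1/2}$. Also $Q_i(\tilde\alpha_i)\succeq I_i/C$, which proves $S^-\subset\widehat S$.

Now suppose that $i\in\widehat S\setminus S^+$. If $|x|\le\varrho$, the smallest eigenvalue of $Q_i(\tilde\alpha_i)$ is at most $C(d_i+\zeta)<T^{-1+2\varepsilon}$. This contradicts the screening rule. If $|x|>\varrho$, put $n=x/|x|$ and $M=\max\{n'Qn,\,n'Q_i(\tilde\alpha_i)n\}\ge T^{-1+2\varepsilon}$. Then

$$n'g=\int_0^{|x|}n'Q_i(\alpha_i+sn)n\,ds\ge\tfrac12\varrho M.$$

By (C.5), $M\lesssim T^{-1}\varrho^{-2}=T^{-1+\varepsilon/2}$, which is again a contradiction. ∎

Let $\mathcal G$ be generated by all labels, the sample in Step 1, and the data in folds 0 and 1. Write $\|\lambda\|$ for the norm of a linear form relative to $\|\cdot\|_2$. The last lemma analyzes Step 3.

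**Lemma 5.** *Let $\lambda\ne0$ be a $\mathcal G$-measurable linear form on $\mathcal U(\widehat S)$. Then*

$$\sqrt{NT}\,\lambda(U-u^0)\big/\widehat v(\lambda)^{1/2}\Rightarrow\mathcal N(0,1).$$

**Proof.** *Reduction to independent folds.* A *run* is a maximal sequence of equally labeled blocks of one individual, with its first block removed. Each fold is a union of runs, and the runs of an individual are at least $L$ periods apart. By blocking, we may assume that the runs are independent given the labels, each with its original law. This changes probabilities by at most $NT^{1-\log T}$. With overwhelming probability, no run is longer than $L^6$ periods.

Condition on $\mathcal G$. With probability tending to one, four things hold: the bound on run lengths, the conclusion of Lemma 4, the bounds of Lemma 3 for fold 1, and the statement that the other bounds of Lemma 3 have overwhelming conditional probability. The last follows from Markov's inequality. We work on this event.

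By (C.3), $\max|u^0_{it}|\lesssim T^{-\varepsilon/2}$. By (C.4), $\tilde a^k$ is then regular whenever Lemma 3 holds for fold $k$. In particular $\widehat v(\lambda)\asymp\|\lambda\|^2$, and we may take $\|\lambda\|=1$. Because the tree has fixed height, all vertex values and operators below are surely bounded by a fixed power of $T$. Exceptional events thus contribute less than any power of $1/T$ to their moments.

*Expansion at one vertex.* Consider a vertex with fold $k$, value $U^\bullet$ and children $U^1,\dots,U^q$. By Taylor's theorem, (C.4) and Lemma 2(b),

$$\Psi_k(u^0,\dots,u^0)=u^0+As^k+R,\qquad\|R\|_\infty\lesssim T^{-\varepsilon q/2}T^{-1/2}.$$

Since $\Psi_k$ is affine in each argument, replacing the arguments one at a time gives

$$U^\bullet-u^0=As^k+R+\sum_{l=1}^qM_l(U^l-u^0),\tag{C.6}$$

where $M_l$ is the linear part of $u\mapsto\Psi_k(u^0,\dots,u^0,u,U^{l+1},\dots,U^q)$. The operator $M_l$ depends only on fold $k$ and the subtrees $l+1,\dots,q$. It is therefore independent of $U^l$.

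Suppose that $\|U^l\|_\infty\lesssim T^{-1/2}$ for all $l$. Since $u=A(\tilde a^1_{it}u_{it})$, the leading $u^1$ and the term $j=1$ of (3.1) contribute

$$u\mapsto A\big((\tilde a^1_{it}-\tilde a^k_{it})u_{it}\big)$$

to $M_1$. Regularity and Lemma 1 bound its $\|\cdot\|_2$ operator norm by $CT^{-\varepsilon/4}$. Lemma 2(b) bounds its $\|\cdot\|_\infty$ operator norm by $\lesssim1$.

Every other contribution to $M_lu$ contains an additional factor $u^0_{it}$ or $U^j_{it}$. It has the form $Ar$ with $|r_{it}|\lesssim T^{-\varepsilon/2}a^k_{it}|u_{it}|$. Hence, with overwhelming probability,

$$\|M_lu\|_2\lesssim T^{-\varepsilon/4}\|u\|_2,\qquad\|M_lu\|_\infty\lesssim\|u\|_\infty.\tag{C.7}$$

Also $\|As^k\|_\infty\lesssim T^{-1/2}$. Induction from the leaves, using (C.6), shows that every vertex value has $\|\cdot\|_\infty\lesssim T^{-1/2}$ with overwhelming probability. So (C.7) holds throughout the tree.

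*The linear term.* Let $\psi\in\mathcal U(\widehat S)$ solve $\widetilde H(\psi,\cdot)=\lambda$. Then $\|\psi\|_2\le C$, $\widetilde H(\psi,\psi)=\widehat v(\lambda)$ and $\lambda(As^k)=G[s^k](\psi)$. Runs are independent, and within a run the scores are martingale differences. So $\lambda(As^k)$ is centered, and the information identity gives

$$NT\,\mathbb E\,\lambda(As^k)^2=\pi_k^{-1}\,\mathbb E\,H[a^k](\psi,\psi)=\pi_k^{-1}\{\widehat v(\lambda)+o(1)\}.\tag{C.8}$$

*Contraction.* Let $\sigma_j^2$ be the supremum of $\mathbb E\,\lambda(U^\bullet-u^0)^2$ over vertices of height $j$ and over forms with $\|\lambda\|\le1$. By independence and (C.7), at a vertex of height $j$,

$$\mathbb E\,\lambda\big(M_l(U^l-u^0)\big)^2\le\mathbb E\|\lambda\circ M_l\|^2\,\sigma_{j-1}^2\lesssim T^{-\varepsilon/2}\sigma_{j-1}^2.$$

Together with (C.6) and (C.8), this gives

$$\sigma_j\lesssim(NT)^{-1/2}+T^{-\varepsilon q/2}+T^{-\varepsilon/4}\sigma_{j-1},\qquad\sigma_0\le1.$$

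We have $\varepsilon(q-1)/4\ge\nu$ and $T^{-\nu}\le C(NT)^{-1/2}$. Therefore

$$\sigma_{q-1}\lesssim(NT)^{-1/2}.\tag{C.9}$$

Applying (C.6) at the root yields $\lambda(U-u^0)=\lambda(As^*)+o_{\mathbb P}((NT)^{-1/2})$.

*Normality.* The variable $\sqrt{NT}\lambda(As^*)$ is a sum over independent centered runs. Since $\|\psi\|_\infty\le C\sqrt N$, (C.3) bounds each summand by

$$\lesssim(NT)^{-1/2}T^{(1-\varepsilon)/2}\sqrt N=T^{-\varepsilon/2}.$$

The variance is $\widehat v(\lambda)+o(1)$ by (C.8), because $\pi_*\to1$. Lindeberg's theorem completes the proof. ∎

**Proof of Theorem 1.** By (C.2), the form $u\mapsto c'\bar u$ has norm at most $C|c|$. Lemma 1 gives $V\preceq C\mathbb I$. Taking $u_i=c$ and $u_t=0$ gives $V\succeq\mathbb I/C$.

Define $V_S$ like $V$, with an admissible $S$ in place of $S^+$. Extending $u\in\mathcal U(S)$ by zero raises the information form by at most $CT^{-\varepsilon}\|u\|_2^2$. So $V_S\preceq(1+o(1))V$. Conversely, restricting $u\in\mathcal U(S^+)$ to $S$ lowers the information form, and by (C.2) changes $\bar u$ by $o(1)\|u\|_2$. Hence $V_S-V\to0$ uniformly in $S$. Regularity of $\tilde a^1$ then gives $\widehat V-V=o_{\mathbb P}(1)$.

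Finally,

$$\widehat\theta-\theta=\frac1N\sum_{i\in\widehat S}(U_i-u_i^0)-\frac1N\sum_{i\notin\widehat S}\alpha_i.$$

Lemma 5 and the Cramér–Wold device handle the first term. When $S^-\subset\widehat S$, the second is at most $CLT^{-\kappa(1-3\varepsilon)}$. ∎

**Proof of Theorem 2.** (a) Choose $\delta>0$ with $\kappa\delta<\delta_0$ and $\kappa(1+\delta)<\nu$, and an integer $k>\nu/\delta$. Put $p_0=T^{-1-\delta}$ and $n=\lfloor Np_0^\kappa\rfloor\to\infty$. Let $F$ be the link.

Set all intercepts and time effects to zero. Give individual $i\le n$ the slope $F^{-1}(p_0x_i)$, where $x_i\in[1,2]$, and give the others slope zero. These models form $\mathcal P_T$. The first $n$ individuals have $d_i\ge p_0/C$. All other individuals and all periods have information at least $\mathbb I/C$. The assumptions therefore hold as stated.

Let $\Pi_0$ and $\Pi_1$ place mass $2^{1-k}\binom kj$ at $1+j/k$, for even and odd $j\le k$ respectively. Their difference is a $k$th finite difference, so their moments of order below $k$ agree. Draw the $x_i$ independently from $\Pi_0$ or from $\Pi_1$.

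Given the regressors, the probability of an outcome sequence of individual $i\le n$ is a polynomial in $p_0x_i$. The absolute coefficients of degree $j$, summed over the sequences, are at most $\binom Tj2^j$. The total variation distance between the two mixtures of the whole panel is thus at most

$$n\sum_{j\ge k}(4Tp_0)^j\le CNT^{-\delta k}\to0.$$

Let $r(x)$ be the ratio of the link density to $F$, evaluated at $F^{-1}(p_0x)$. For both links, $r(1)\le C\sqrt{\log T}$ and $r(x)/r(1)\to1$ uniformly on $[1,2]$. The derivative of $F^{-1}(p_0x)$ is $1/(xr(x))$, so

$$r(1)\{F^{-1}(p_0x)-F^{-1}(p_0)\}\to\log x\quad\text{uniformly on }[1,2].$$

Under $\Pi_j$, it follows that $r(1)\{N\theta_2/n-F^{-1}(p_0)\}$ tends in probability to $\int\log x\,d\Pi_j$. The two limits differ, because the $k$th derivative of $\log x$ never vanishes.

The values of $\theta_2$ under the two priors are therefore separated by $n/(CNr(1))\gg T^{-\kappa-\delta_0}$. An estimator with error below $T^{-\kappa-\delta_0}$ would tell the priors apart. But the two error probabilities of any test sum to $1-o(1)$.

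(b) Suppose that the maximum in $J=J(\tau)$ is attained by the individuals. Add

$$u_i=(NTJ)^{-1/2}(I_i+\tau\mathbb I)^{-1}c$$

to $\alpha_i$, and keep the law of the regressors given the past unchanged. Then $c'\theta$ increases by $(J/NT)^{1/2}$. The score has mean zero, so Taylor's theorem and (C.4) give

$$\mathrm{KL}(P_0,P_1)=(1+o(1))\frac T2\sum_iu_i'I_iu_i\le\frac12+o(1).$$

By Pinsker's inequality, the total variation distance is at most $\frac12+o(1)$. The two events on which the error is below half the separation are disjoint, and the claim follows. If the maximum is attained by the periods, perturb $\gamma_t$ in the same way and renormalize. ∎

**Proof of Theorem 3.** Let $m_{it}=m(X_{it},\alpha_i+\gamma_t)$ and $\Delta^*=(NT)^{-1}\sum_{i\in\widehat S,t}\omega^*_{it}m_{it}$. Given the data, $(NT)^{-1}\sum_{i,t}(\omega^*_{it}-1)m_{it}$ is centered. It involves $O(NT/L)$ blocks, each with $|\sum m_{it}|\le CL^2$. Their weights are one-dependent with variance $O(L^{-4})$. So its variance is $O(1/(LNT))$. The individuals outside $\widehat S$ contribute $\lesssim T^{-\kappa(1-3\varepsilon)}$. Hence $\Delta^*-\Delta=o_{\mathbb P}((NT)^{-1/2})$.

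The difference $\widehat\Delta-\Delta^*$ involves only cells in the folds, so we may use the independent runs of Lemma 5. Write $\widehat\Delta=\Gamma(U^1,\dots,U^q)+\tilde\lambda(U)$, where $\Gamma$ is affine in each argument. By Taylor's theorem, $\Gamma(u^0,\dots,u^0)$ differs from $\Delta^*-\tilde\lambda(u^0)$ by $\lesssim T^{-\varepsilon q/2}$. As in (C.6),

$$\widehat\Delta-\Delta^*=\tilde\lambda(U-u^0)+\sum_{l=1}^q\lambda_l(U^l-u^0)+o_{\mathbb P}((NT)^{-1/2}),$$

where $\lambda_l$ is independent of $U^l$ given $\mathcal G$.

Each $\lambda_l$ has the form $u\mapsto(NT)^{-1}\sum b_{it}'(u_i+u_t)$. Apart from the term $(\omega^*_{it}-\omega^1_{it})Dm(X_{it},\alpha_i+\gamma_t)$ in $\lambda_1$, the coefficients $b_{it}$ are $\lesssim T^{-\varepsilon/2}$ by (C.3). That term is centered, and its row and column averages are $\lesssim T^{-1/2}$ by the argument of Lemma 3. So (C.2) gives $\|\lambda_l\|\lesssim T^{-\varepsilon/2}$ with overwhelming probability. By independence and (C.9), the sum over $l$ is $o_{\mathbb P}((NT)^{-1/2})$.

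The same concentration argument shows that, at $u_i=c$ and $u_t=0$,

$$\tilde\lambda(u)=\frac1{NT}\sum_{i,t}\mathbb E\,Dm(X_{it},\alpha_i+\gamma_t)[c]+o_{\mathbb P}(1).$$

Thus $\widehat v(\tilde\lambda)$ is bounded away from zero with probability tending to one. Lemma 5 completes the proof. ∎

**Proof of Theorem 4.** *Sufficiency.* We verify the assumptions with probability tending to one over the effects. Theorem 1 then applies conditionally, by passing to almost surely convergent subsequences.

All effects are $O_{\mathbb P}(\sqrt{\log T})$. In the dynamic model, let $\bar\rho$ bound the absolute coefficients on $Y_{i,t-1}$. Two outcome paths driven by the same $(Z_{it},e_{it})$ merge in each period with probability at least $2F(-\bar\rho/2)$. This is at least $1/C$ for bounded coefficients, and at least $\exp(-C\sqrt{\log T})$ in the logit with normal coefficients. Assumption 1(iv) follows from the choice of $L$.

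For the probit, the information about the index is $w(\eta)=\varphi(\eta)^2/\{\Phi(\eta)\Phi(-\eta)\}$. Mills' ratio bounds give

$$\varphi(\eta)/C\le w(\eta)\le C(1+|\eta|)\varphi(\eta).$$

Fix $\delta>0$ and put $\chi_{it}=\exp\{-(1+\delta)(a_i+g_t)^2/2\}$. Then $w(\eta_{it})\ge\chi_{it}/C$, and each value of $Y_{i,t-1}$ has probability at least $\chi_{i,t-1}/C$. Since $\operatorname{Var}(Z_{it})\succeq\mathbb I/C$, we have $I_{it}\succeq n_{it}\mathbb I/C$. Here $n_{it}=\chi_{it}$ in the static model and $n_{it}=\chi_{it}\chi_{i,t-1}$ in the dynamic model. This gives Assumption 1(v).

Let $n_i=\mathbb E(n_{it}\mid a_i)$ and $n_t=\mathbb E(n_{it}\mid g_t,g_{t-1})$. Gaussian integration gives

$$\mathbb E(\chi_{it}\mid a_i)\ge\frac1C\exp\Big\{-\frac{(1+\delta)a_i^2}{2(1+\sigma_\gamma^2)}\Big\},$$

and the symmetric bound given $g_t$. In the dynamic model, $n_i=\mathbb E(\chi_{it}\mid a_i)^2$, and symmetry of $a_i$ gives $n_t\ge\exp\{-(1+\delta)(g_t^2+g_{t-1}^2)/2\}/C$. For small $\delta$, the moments $\mathbb En_i^{-\kappa}$ and $\mathbb En_t^{-\kappa'}$ are therefore finite whenever

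$$\kappa<\frac{1+\sigma_\gamma^2}{\sigma_\alpha^2},\ \ \kappa'<\frac{1+\sigma_\alpha^2}{\sigma_\gamma^2}\quad\text{(static)},\qquad\kappa<\frac{1+\sigma_\gamma^2}{2\sigma_\alpha^2},\ \ \kappa'<\frac1{\sigma_\gamma^2}\quad\text{(dynamic)}.$$

The conditions in (a) and (b) say exactly that both exponents can be taken above one. The corresponding sample moments are bounded by the law of large numbers.

By Chernoff's bound, applied separately to odd and even periods, $d_i\ge n_i/C$ for all $i$ with $n_i\ge L/T$. For $\tau\ge1/T$, the fraction with $d_i\le\tau$ is thus at most $C(\tau+L/T)^\kappa$. This gives the first tail bound after an arbitrarily small reduction of $\kappa$. Every period has $n_t\ge(CT)^{-1/\kappa'}\ge L/N$. Chernoff's bound gives $d_t\ge n_t/C$ for all $t$, and hence the second tail bound. Theorem 1 applies with $\nu=1$.

For the logit, the information and both outcome probabilities are at least $e^{-|\eta|}/4$. Let $x_i=|a_i|+|\alpha_i^\circ|$ and $x_t=|g_t|+|\gamma_t^\circ|$, with $\gamma_0^\circ=0$. Then $I_{it}\succeq\exp\{-C(x_i+x_t+x_{t-1})\}\mathbb I/C$. It follows that $d_i\ge e^{-Cx_i}/C$ and $d_t\ge e^{-C(x_t+x_{t-1})}/C$. These lower bounds have inverse moments of every order, so $\kappa$ and $\kappa'$ are arbitrary. This proves (c).

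*Necessity.* Take $\alpha_i^\circ=\gamma_t^\circ=0$, and let $c$ select the target coefficient. Then $c'I_{it}c\le Cy_{it}$, where

$$y_{it}=w(a_i+g_t)\ \text{ in (a)},\qquad y_{it}=\Phi(a_i+g_{t-1})\,w(a_i+g_t)\ \text{ in (b)}.$$

Let $y$ be either $\mathbb E(y_{it}\mid a_i)$ or $\mathbb E(y_{it}\mid g_t,g_{t-1})$. We have $c'(I+\tau\mathbb I)^{-1}c\ge1/(c'Ic+\tau)$ for any $I\succeq0$. The law of large numbers then gives

$$J(\tau)\ge\mathbb E\frac1{Cy+\tau}-o_{\mathbb P}(1).$$

The perturbed model in Theorem 2(b) is again of the form (4.1). Apply that result given the effects and let $\tau\to0$ slowly. This shows that the coefficient is not $\sqrt{NT}$-estimable if $\mathbb E(1/y)=\infty$.

In (a), Gaussian integration gives

$$\mathbb E(y_{it}\mid a_i=a)\le C(1+|a|)\exp\Big\{-\frac{a^2}{2(1+\sigma_\gamma^2)}\Big\}.$$

The reciprocal has infinite mean if $\sigma_\alpha^2\ge1+\sigma_\gamma^2$. At equality, the divergent integral is $\int da/(1+|a|)$. The case $\sigma_\gamma^2\ge1+\sigma_\alpha^2$ is symmetric.

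In (b), the last bound is multiplied by $\Phi\big(a/\sqrt{1+\sigma_\gamma^2}\big)$. For $a\le-1$, the product is at most $C\exp\{-a^2/(1+\sigma_\gamma^2)\}$. Its reciprocal has infinite mean if $2\sigma_\alpha^2\ge1+\sigma_\gamma^2$.

It remains to treat $\sigma_\gamma^2\ge1$ in (b). For $s\ge2$,

$$\sup_x\Phi(x-s)\,w(x+s)\le Ce^{-s^2}.$$

Indeed, for $|x|\le s/2$, Mills' bounds make the product at most $C\varphi(x-s)\varphi(x+s)$. For $|x|>s/2$, one factor alone is at most $Ce^{-s^2}$ and the other is at most one.

Now write $(g_t,g_{t-1})=(z+s,z-s)$ with $0\le z\le1$ and $s\ge2$. On this strip, $y\le Ce^{-s^2}$, and the density is at least $\exp(-s^2/\sigma_\gamma^2)/C$. Hence

$$\mathbb E\frac1y\ge\frac1C\int_2^\infty\exp\{s^2(1-\sigma_\gamma^{-2})\}\,ds=\infty.\qquad∎$$
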